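\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{conjecture}[thmx]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Rea}{\mathbb R}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Rat}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Independence of weak$^*$ separability]{On the independence of the weak$^*$ separability of spaces of Lipschitz functions}
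\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candido, C\'uth and Vejnar conjectured that $\Lip_0(M)$ is $w^*$-separable for every metric space $M$ of density at most continuum. We show that this conjecture is independent of ZFC. It holds for all spaces of density at most $\omega_1$, hence under the continuum hypothesis, and it consistently fails for $M=\ell_\infty/c_0$ with $2^\omega=\omega_2$. We also show that $\diamondsuit_\kappa$ implies that the Lipschitz-free space over $\ell_\infty(\kappa)$ has no Markushevich basis, and so is not Plichko.
\end{abstract}

\maketitle

Let $M$ be a pointed metric space. The Lipschitz-free space $\F(M)$ induces a $w^*$ topology on its dual $\Lip_0(M)$. This topology is separable exactly when countably many Lipschitz functions separate the points of $\F(M)$, which forces $|M|\leq 2^\omega$. L.~Candido, M.~C\'uth and B.~Vejnar \cite{CCV} proposed that there is no other obstruction.

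\begin{conjecture}[\cite{CCV}]\label{conj}
For every metric space $M$ with $\dens M\leq 2^\omega$, the space $(\Lip_0(M),w^*)$ is separable.
\end{conjecture}

The conclusion was known for subsets of $\ell_\infty$ by a result of N.~Kalton \cite[Proposition 5.1]{Kal11}, and for uniformly discrete spaces by \cite[Section 2]{AGP24}. In \cite{CCV} it was obtained for Banach spaces with a projectional skeleton, for Banach spaces with a $w^*$-separable dual ball, and for complete locally separable spaces. The analogous statement for the topology of pointwise convergence is true \cite{BKS24,CCV}.

Our main result settles the conjecture.

\begin{thmx}\label{thm:main}
If ZFC is consistent, then Conjecture~\ref{conj} is independent of ZFC. More precisely:
\begin{enumerate}[label=(\alph*)]
\item\label{main:a} $(\Lip_0(M),w^*)$ is separable whenever $\dens M\leq\omega_1$. In particular, the continuum hypothesis (CH) implies Conjecture~\ref{conj}.
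\item\label{main:b} It is relatively consistent with ZFC that $2^\omega=2^{\omega_1}=\omega_2$ and that neither $\Lip_0(\ell_\infty/c_0)$ nor $\Lip_0(\ell_\infty(\omega_1))$ is $w^*$-separable.
\end{enumerate}
\end{thmx}

Thus $\omega_1$ is the best bound on the density that ZFC can provide. The case of $\ell_\infty/c_0$, singled out in \cite[Section 5]{CCV}, is itself undecidable.

Our methods also extend the three cases treated in \cite{CCV}. Without any additional axiom, the conjecture holds when
\begin{itemize}
\item $M$ is complete and locally of density at most $\omega_1$ (see Theorem~\ref{thm:positive}),
\item $M$ is a Banach space with a Markushevich basis or with a $w^*$-separable dual (see Corollary~\ref{cor:positive}).
\end{itemize}

The negative part is connected with the problem of whether every Lipschitz-free space is Plichko, see \cite{HQ22,HQ23,GMQ23}. We prove that Jensen's principle $\diamondsuit_\kappa$ rules out any bounded linear injection of $\F(\ell_\infty(\kappa))$ into a space $c_0(\Gamma)$ (Theorem~\ref{thm:diamond}). Consequently, a non-Plichko Lipschitz-free space exists as soon as $2^\lambda=\lambda^+$ for a single uncountable cardinal $\lambda$ (Corollary~\ref{cor:plichko}).

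The paper is organized as follows. Section~\ref{sec:pc} reformulates the problem in terms of point-countable families of functions. Section~\ref{sec:positive} contains the positive results, including Theorem~\ref{thm:main}\ref{main:a}. The construction from $\diamondsuit_\kappa$ is in Section~\ref{sec:diamond}. In Section~\ref{sec:forcing} we show that the example survives a suitable enlargement of the continuum, which gives Theorem~\ref{thm:main}\ref{main:b}. Section~\ref{sec:remarks} lists what remains open.

We follow \cite{Weaver} for Lipschitz-free spaces, \cite{HMVZ} for nonseparable Banach spaces and \cite{Jech} for set theory. Scalars are real, $\Nat=\{1,2,\ldots\}$, $B(x,r)$ is the open ball, and $f\wedge g$ is the pointwise minimum. For $\mu\in\F(M)$ and any Lipschitz $f\colon M\to\Rea$ we write $\mu(f)$ for the value of $\mu$ at $f-f(0)$. We shall repeatedly use the following standard property:
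\begin{equation}\label{eq:limit}
\text{if $f_i\to f$ pointwise and $\sup_i\Lip(f_i)<\infty$, then $\mu(f_i)\to\mu(f)$.}
\end{equation}

\section{Point-countable families}\label{sec:pc}

We first replace $w^*$-separability by a property which makes sense for spaces of arbitrary density.

\begin{defin}
A family $\G$ of real Lipschitz functions on $M$ is \emph{total} if the only $\mu\in\F(M)$ with $\mu(g)=0$ for all $g\in\G$ is $\mu=0$. It is \emph{point-countable} if $\{g\in\G\colon g(x)\neq0\}$ is countable for each $x\in M$.
\end{defin}

Totality does not depend on the base point, and it is preserved by restricting the functions to a subset of $M$. By the Hahn--Banach theorem, $\Lip_0(M)$ is $w^*$-separable if and only if there is a countable total family.

\begin{prop}\label{prop:equiv}
For a metric space $M$, the following conditions are equivalent.
\begin{enumerate}[label=(\alph*)]
\item\label{eq:a} $M$ carries a point-countable total family.
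\item\label{eq:b} There is a bounded linear injection of $\F(M)$ into $c_0(\Gamma)$ for some set $\Gamma$.
\end{enumerate}
If $\dens M\leq2^\omega$, they are also equivalent to the following one.
\begin{enumerate}[label=(\alph*),resume]
\item\label{eq:c} $(\Lip_0(M),w^*)$ is separable.
\end{enumerate}
\end{prop}

\begin{remark}
The implication \ref{eq:b}$\Rightarrow$\ref{eq:c} is due to \cite[Section 1]{CCV}. The direct argument below uses suprema over a countable family of sets, as in the embedding of $c_0(2^\omega)$ into $\ell_\infty$ from \cite{Kal11}. Taking differences along a well-ordered chain imitates the classical use of projectional resolutions.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
Clearly \ref{eq:c} implies \ref{eq:a}. If $T$ is as in \ref{eq:b}, then the coordinates of the map $T\circ\delta$ form a point-countable total family.

Now let $\G$ be as in \ref{eq:a}. Replacing each $g$ by $g-g(0)$ changes only countably many members of $\G$. Passing to positive and negative parts and rescaling, we may therefore assume that each $g\in\G$ is nonnegative, $1$-Lipschitz and vanishes at $0$. Let $\lambda=\max\{\dens M,\omega\}$ and let $\{x_\alpha\colon\alpha<\lambda\}$ be dense in $M$, with $x_0=0$. Put
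\begin{equation}\label{eq:h}
h_\alpha:=d(\cdot,\{x_\beta\colon\beta<\alpha\}),\qquad 1\leq\alpha\leq\lambda.
\end{equation}
These $1$-Lipschitz functions decrease with $\alpha$ and are pointwise continuous in $\alpha$ at limit ordinals. For $g\in\G$ and $1\leq\alpha<\lambda$ define
\[
g^\alpha:=g\wedge h_\alpha-g\wedge h_{\alpha+1}.
\]
Then $g^\alpha$ is $2$-Lipschitz and $0\leq g^\alpha\leq h_\alpha-h_{\alpha+1}$.

Suppose that $g^\alpha(z)>0$ for some $z$. Then $h_{\alpha+1}(z)<h_\alpha(z)$ and $h_{\alpha+1}(z)<g(z)$. Hence $d(z,x_\alpha)=h_{\alpha+1}(z)<g(z)$, and so $g(x_\alpha)>0$. It follows that for each $\alpha$ the set $\{g^\alpha\colon g\in\G\}\cup\{0\}$ is countable. Enumerate it as $\{u_{\alpha,n}\colon n\in\Nat\}$.

The family of all $u_{\alpha,n}$ is total. Indeed, let $\mu$ annihilate it and let $g\in\G$. By transfinite induction and \eqref{eq:limit}, the number $\mu(g\wedge h_\alpha)$ does not depend on $\alpha$. Since $g\wedge h_1=g$ and $g\wedge h_\lambda=0$, we get $\mu(g)=0$. Thus $\mu=0$. Moreover,
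\begin{equation}\label{eq:sum}
\sum_\alpha u_{\alpha,n}(z)\leq h_1(z)<\infty,\qquad z\in M,\ n\in\Nat.
\end{equation}
The bounded injective operator $\mu\mapsto(2^{-n}\mu(u_{\alpha,n}))_{\alpha,n}$ therefore maps each $\delta(z)$, and hence all of $\F(M)$, into $c_0((\lambda\setminus\{0\})\times\Nat)$. This proves \ref{eq:b}.

Finally, if $\lambda\leq2^\omega$, identify the set of indices $\alpha$ with a subset of the Cantor set. For a clopen set $C$ put $U_{C,n}:=\sup_{\alpha\in C}u_{\alpha,n}$, with $\sup\emptyset=0$. This is a countable family of $2$-Lipschitz functions. By \eqref{eq:sum}, $U_{C,n}\to u_{\alpha,n}$ pointwise as $C$ runs through the clopen neighborhoods of $\alpha$. So this family is total by \eqref{eq:limit}, and \ref{eq:c} holds.
\end{proof}

\section{Spaces of density $\omega_1$ and other positive cases}\label{sec:positive}

This section uses no axioms beyond ZFC. Its main result is the following.

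\begin{thm}\label{thm:positive}
In each of the following cases, $M$ carries a point-countable total family.
\begin{enumerate}[label=(\alph*)]
\item\label{pos:a} $\dens M\leq\omega_1$.
\item\label{pos:b} $M$ is complete and each of its points has a neighborhood of density at most $\omega_1$.
\item\label{pos:c} $M$ is a Banach space and some point-countable set $\Phi\subset M^*$ separates the points of $M$.
\end{enumerate}
\end{thm}

Case \ref{pos:c} covers Banach spaces with a $w^*$-separable dual. It also covers those with a Markushevich basis, whose coefficient functionals may serve as $\Phi$. Proposition~\ref{prop:equiv} now gives the next corollary, which contains Theorem~\ref{thm:main}\ref{main:a}.

\begin{cor}\label{cor:positive}
In each case of Theorem~\ref{thm:positive}, the space $\F(M)$ admits a bounded linear injection into some $c_0(\Gamma)$. If moreover $\dens M\leq2^\omega$, then $(\Lip_0(M),w^*)$ is separable.
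\end{cor}

For case \ref{pos:b} we need a consequence of the theory of supports, see \cite[Theorem 2.1 and Proposition 2.7]{APPP20}. It is used for the same purpose in \cite[Section 3]{CCV}.

\begin{fact}\label{fact:support}
Let $M$ be complete and $0\neq\mu\in\F(M)$. Then there is $x\in M$ such that, for every $\varepsilon>0$, some $f\in\Lip_0(M)$ vanishing outside $B(x,\varepsilon)$ satisfies $\mu(f)\neq0$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:positive}\ref{pos:a}]
Let $\{x_\alpha\colon\alpha<\omega_1\}$ be dense in $M$, with $x_0=0$, and define $h_\alpha$ by \eqref{eq:h}. For $1\leq\alpha<\omega_1$ let $\mathcal L_\alpha$ be the countable set of all functions
\[
\min_{\beta\in A}\big(q_\beta+d(\cdot,x_\beta)\big),\qquad \emptyset\neq A\subset[0,\alpha]\text{ finite},\quad q_\beta\in\Rat.
\]
Put
\[
\G_\alpha:=\{(\varphi-\psi)^+\wedge2h_\alpha\colon\varphi,\psi\in\mathcal L_\alpha\},\qquad
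\G:=\{d(\cdot,0)\}\cup\bigcup_{1\leq\alpha<\omega_1}\G_\alpha.
\]
Each $z\in M$ is the limit of a sequence of points $x_\beta$, so $h_\alpha(z)=0$ for all but countably many $\alpha$. Hence $\G$ is point-countable.

Let $\mu$ annihilate $\G$ and let $f\in B_{\Lip_0(M)}$. Consider the McShane extensions
\[
f_\alpha:=\inf_{\beta<\alpha}\big(f(x_\beta)+d(\cdot,x_\beta)\big),\qquad1\leq\alpha\leq\omega_1.
\]
They are $1$-Lipschitz, decrease with $\alpha$, and are pointwise continuous in $\alpha$ at limit ordinals. Also $f_1=d(\cdot,0)$ and $f_{\omega_1}=f$.

Fix $1\leq\alpha<\omega_1$. Both $f_\alpha$ and $f_{\alpha+1}$ agree with $f$ on $\{x_\beta\colon\beta<\alpha\}$, so
\[
0\leq f_\alpha-f_{\alpha+1}\leq2h_\alpha.
\]
Both are also pointwise limits of sequences from $\mathcal L_\alpha$. Therefore $f_\alpha-f_{\alpha+1}$ is a pointwise limit of functions from $\G_\alpha$, all of which are $2$-Lipschitz. By \eqref{eq:limit}, $\mu(f_\alpha)=\mu(f_{\alpha+1})$. Transfinite induction, with \eqref{eq:limit} at the limit steps, gives $\mu(f)=\mu(f_1)=0$. Thus $\mu=0$.
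\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}\ref{pos:b}]
By paracompactness, $M$ has a locally finite cover $\mathcal U$ by nonempty bounded open sets of density at most $\omega_1$. For $U\in\mathcal U$ put $\phi_U:=1\wedge d(\cdot,M\setminus U)$. By \ref{pos:a}, there is a point-countable total family $\G_U$ on $U$, and we may add to it the constant function $1$. For a Lipschitz function $g$ on $U$, the product $\phi_Ug$, extended by zero, is Lipschitz on $M$. The family $\{\phi_Ug\colon U\in\mathcal U,\ g\in\G_U\}$ is point-countable.

Let $\mu$ annihilate this family. Fix $U\in\mathcal U$ and a base point in $U$. By \eqref{eq:limit}, the functional $g\mapsto\mu(\phi_Ug)$ is $w^*$-continuous on bounded subsets of $\Lip_0(U)$, so it belongs to $\F(U)$. Since $\mu(\phi_U)=0$ and $\G_U$ is total, it follows that $\mu(\phi_Ug)=0$ for every Lipschitz function $g$ on $U$.

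Given $x\in M$, choose $U\in\mathcal U$ and $\varepsilon\in(0,1)$ with $B(x,2\varepsilon)\subset U$. Every Lipschitz function $f$ vanishing outside $B(x,\varepsilon)$ equals $\phi_Ug$, where $g=f/\max\{\phi_U,\varepsilon\}$ is Lipschitz on $U$. So $\mu(f)=0$, and Fact~\ref{fact:support} yields $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}\ref{pos:c}]
Consider the $1$-Lipschitz functions on $\Rea^m$ which vanish whenever one of the coordinates is zero. They form a compact metrizable space in the pointwise topology. Let $\Theta_m$ be a countable dense subset of it. The family
\[
\G:=\{\theta(\varphi_1,\ldots,\varphi_m)\colon m\in\Nat,\ \theta\in\Theta_m,\ \varphi_1,\ldots,\varphi_m\in\Phi\}
\]
is point-countable. Let $\mu$ annihilate $\G$. Call a subspace $Y\subset M^*$ \emph{null} if $\mu(\theta(\varphi_1,\ldots,\varphi_m))=0$ for all $m$, all Lipschitz $\theta\colon\Rea^m\to\Rea$ and all $\varphi_1,\ldots,\varphi_m\in Y$.

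Any Lipschitz $\theta$ on $\Rea^m$ is the sum of the constant $\theta(0)$ and the functions
\[
\theta_I(t):=\sum_{J\subset I}(-1)^{|I\setminus J|}\theta(t\one_J),\qquad\emptyset\neq I\subset\{1,\ldots,m\}.
\]
The function $\theta_I$ depends only on the coordinates in $I$ and vanishes if one of them is zero. So, by \eqref{eq:limit}, $\Span\Phi$ is null. Use Zorn's lemma to extend it to a maximal null subspace $Y$. By \eqref{eq:limit} again, the $w^*$-limits of bounded nets from $Y$ form a null subspace, which must equal $Y$. By the Krein--\v Smulian theorem $Y$ is $w^*$-closed. As $\Phi$ separates points, $Y=M^*$.

We finish with the usual lattice formula, cf.\ \cite[Section 2]{CCV}. For $a,b\in M$ choose $\varphi_{a,b}\in B_{M^*}$ with $\varphi_{a,b}(b-a)=\|b-a\|$. For $f\in B_{\Lip_0(M)}$ and a nonempty finite $A\subset M$, the function
\[
x\mapsto\min_{a\in A}\max_{b\in A}\big(f(a)+\varphi_{a,b}(x-a)\big)
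\]
is $1$-Lipschitz, agrees with $f$ on $A$, and is annihilated by $\mu$. Hence $\mu(f)=0$ by \eqref{eq:limit}, and $\mu=0$.
\end{proof}

\section{A construction from the diamond principle}\label{sec:diamond}

Throughout this section $\kappa$ is a regular uncountable cardinal. The principle $\diamondsuit_\kappa$ asserts that there are sets $D_\gamma\subset\gamma$, $\gamma<\kappa$, such that $\{\gamma\colon D\cap\gamma=D_\gamma\}$ is stationary for every $D\subset\kappa$. Using a bijection between $\omega\times\kappa$ and $\kappa$, one can guess countably many sets at once. That is, for a countable set $J$ there are sets $D^j_\gamma\subset\gamma$ such that, for every family $(D^j)_{j\in J}$ of subsets of $\kappa$, the set
\begin{equation}\label{eq:diamond}
\{\gamma<\kappa\colon D^j\cap\gamma=D^j_\gamma\text{ for all }j\in J\}
\end{equation}
is stationary.

\begin{thm}\label{thm:diamond}
Assume $\diamondsuit_\kappa$. Then no point-countable family of Lipschitz functions on $\ell_\infty(\kappa)$ is total. Equivalently, $\F(\ell_\infty(\kappa))$ admits no bounded linear injection into any $c_0(\Gamma)$.
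\end{thm}

\begin{cor}\label{cor:plichko}
If $\diamondsuit_\kappa$ holds, then $\F(\ell_\infty(\kappa))$ has no Markushevich basis, has no projectional skeleton, and is not Plichko. This applies to $\kappa=\lambda^+$ whenever $\lambda$ is uncountable and $2^\lambda=\lambda^+$.
\end{cor}

\begin{proof}
Plichko spaces have projectional skeletons, and spaces with a projectional skeleton have Markushevich bases \cite[Theorem 1.2]{Kal20}. The coefficient functionals of a Markushevich basis of $\F(M)$ form a point-countable total family on $M$. The last assertion follows from Shelah's theorem \cite{She10} that $2^\lambda=\lambda^+$ implies $\diamondsuit_{\lambda^+}$ for uncountable $\lambda$.
\end{proof}

To prove Theorem~\ref{thm:diamond} we find a Cantor set in $\ell_\infty(\kappa)$ on which each of the given functions is locally constant away from its zeros. One coordinate increases along this Cantor set but not across its gaps, and the gaps have summable lengths. The resulting element of the free space is of the kind used for Cantor sets of positive measure in \cite{GPP23}.

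The Cantor set comes from the next lemma. Its proof obtains closeness from interlacing, as in Kalton's graphs \cite{Kal11}, and uses a rank argument of the type familiar from partition theorems for trees \cite{RS87}. We write $t|l$ for the initial segment of length $l$ of a sequence $t$.

\begin{lemma}\label{lem:tree}
Assume $\diamondsuit_\kappa$. Let $c$ map the finite sequences of elements of $[0,1]^\kappa$ into a set of cardinality at most $2^\omega$. Then there are $\gamma<\kappa$ and vectors $v_t\in[0,1]^\kappa$, $t\in\bigcup_{n\in\Nat}\{0,1\}^n$, such that for all $n\in\Nat$ and $t,t'\in\{0,1\}^n$:
\begin{enumerate}[label=(\roman*)]
\item\label{tree:i} $c(v_{t|1},\ldots,v_{t|n})=c(v_{t'|1},\ldots,v_{t'|n})$;
\item\label{tree:ii} $v_t(\gamma)=t_n$;
\item\label{tree:iii} $|v_t(\xi)-v_{t'}(\xi)|\leq2^{-n}$ for every $\xi\neq\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the values of $c$ are subsets of $\omega$. Split $\Nat$ into consecutive intervals $I_1,I_2,\ldots$ with $|I_n|=2^n$. Fix sets
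\[
A^m_\gamma,\ W^n_\gamma,\ C^n_\gamma\subset\gamma,\qquad m,n\in\Nat,\quad\gamma<\kappa,
\]
which jointly have the guessing property \eqref{eq:diamond}.

\medskip
\textbf{Step 1: ideals.} For $n\in\Nat$ and $W\subset\kappa$ put $S_n(W):=\{\gamma\colon W\cap\gamma=W^n_\gamma\}$, and let
\[
\I_n:=\big\{Y\subset\kappa\colon Y\cap(S_n(W)\setminus W)\text{ is nonstationary for every }W\subset\kappa\big\}.
\]
Then $\I_n$ is an ideal. By Fodor's lemma it is closed under diagonal unions:
\begin{equation}\label{eq:normal}
\bigcup_{\gamma<\kappa}\big(Y_\gamma\setminus[0,\gamma]\big)\in\I_n\quad\text{whenever all }Y_\gamma\in\I_n.
\end{equation}
If $W\neq W'$, then $S_n(W)\cap S_n(W')$ is bounded in $\kappa$. Consequently,
\begin{equation}\label{eq:label}
W\cap S_n(W)\in\I_n\quad\text{for every }W\subset\kappa.
\end{equation}

\textbf{Step 2: positions and challenges.} A \emph{position} is a finite, possibly empty, sequence $s=(X_1,\ldots,X_m)$ such that $X_i\in\I_n$ whenever $i\in I_n$. If $\max I_n\leq m$, we put
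\[
v_n(s):=2^{-n}\sum_{i\in I_n}\one_{X_i}\in[0,1]^\kappa.
\]
We call $s$ \emph{$\gamma$-correct} if $X_i\cap\gamma=A^i_\gamma$ for all $i\leq m$, and $c(v_1(s),\ldots,v_n(s))=C^n_\gamma$ for all $n$ with $\max I_n\leq m$.

Fix $\gamma<\kappa$. Let $s=(X_1,\ldots,X_{m-1})$ be a position, and let $m\in I_n$. We define \emph{challenges} at $s$ and their \emph{$\gamma$-answers}.
\begin{itemize}
\item If $m=\min I_n$, a challenge is a number $e\in\{0,1\}$. A $\gamma$-answer to it is a set $X\in\I_n$ with $\one_X(\gamma)=e$.
\item If $m>\min I_n$, a challenge is a set $Y\in\I_n$. A $\gamma$-answer to it is a set $X\in\I_n$ with $Y\setminus[0,\gamma]\subset X$ and $\one_X(\gamma)=\one_{X_{m-1}}(\gamma)$.
\end{itemize}

Let $P^\gamma_0$ be the set of $\gamma$-correct positions. Let $P^\gamma_{\alpha+1}$ consist of those $s\in P^\gamma_\alpha$ at which every challenge has a $\gamma$-answer $X$ with $s^\frown X\in P^\gamma_\alpha$. At limit ordinals take intersections. This decreasing sequence stabilizes at a set $P^\gamma$. Every challenge at a position $s\in P^\gamma$ has a $\gamma$-answer $X$ with $s^\frown X\in P^\gamma$.

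For $s\in P^\gamma_0\setminus P^\gamma$ let $\rho_\gamma(s)$ be the ordinal $\alpha$ with $s\in P^\gamma_\alpha\setminus P^\gamma_{\alpha+1}$. Choose a challenge $\chi_\gamma(s)$ witnessing that $s\notin P^\gamma_{\alpha+1}$. Then, for such $s$,
\begin{equation}\label{eq:rank}
\begin{gathered}
\text{if $X$ is a $\gamma$-answer to $\chi_\gamma(s)$ and $s^\frown X$ is $\gamma$-correct,}\\
\text{then $s^\frown X\in P^\gamma_0\setminus P^\gamma$ and $\rho_\gamma(s^\frown X)<\rho_\gamma(s)$.}
\end{gathered}
\end{equation}
At all other positions let $\chi_\gamma(s)$ be an arbitrary challenge.

\medskip
\textbf{Step 3: the empty position belongs to $P^\gamma$ for some $\gamma$.} Suppose not. We define positions $s_m=(X_1,\ldots,X_m)$ recursively, starting from $s_0=\emptyset$. If $m=\min I_n$, put
\[
W_n:=\{\gamma<\kappa\colon\chi_\gamma(s_{m-1})=1\},\qquad X_m:=W_n\cap S_n(W_n).
\]
If $m\in I_n$ and $m>\min I_n$, put
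\[
X_m:=X_{m-1}\cup\bigcup_{\gamma<\kappa}\big(\chi_\gamma(s_{m-1})\setminus[0,\gamma]\big).
\]
In both cases $X_m\in\I_n$, by \eqref{eq:label} and \eqref{eq:normal}. Hence the set
\[
N:=\bigcup_{n\in\Nat}\bigcup_{m\in I_n}X_m\cap(S_n(W_n)\setminus W_n)
\]
is nonstationary. Let $C_n\subset\omega$ be the value $c(v_1(s_m),\ldots,v_n(s_m))$, where $m\geq\max I_n$. By \eqref{eq:diamond}, there is an infinite ordinal $\gamma\in\kappa\setminus N$ such that for all $m$ and $n$,
\[
X_m\cap\gamma=A^m_\gamma,\qquad W_n\cap\gamma=W^n_\gamma,\qquad C_n=C^n_\gamma.
\]
Thus every $s_m$ is $\gamma$-correct, and $\gamma\in S_n(W_n)$ for every $n$.

Let $m\in I_n$. If $\gamma\in W_n$, then $\gamma\in X_{\min I_n}\subset X_m$. If $\gamma\notin W_n$, then $\gamma\notin X_m$, because $\gamma\notin N$. So $\one_{X_m}(\gamma)=\one_{W_n}(\gamma)$ for all $m\in I_n$. By the definitions of $W_n$ and $X_m$, this shows that each $X_m$ is a $\gamma$-answer to $\chi_\gamma(s_{m-1})$. Since $s_0\in P^\gamma_0\setminus P^\gamma$, property \eqref{eq:rank} gives an infinite decreasing sequence of ordinals $\rho_\gamma(s_0)>\rho_\gamma(s_1)>\cdots$, a contradiction.

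\medskip
\textbf{Step 4: the tree.} Fix $\gamma$ with $\emptyset\in P^\gamma$. We construct positions $s^t\in P^\gamma$ of length $\max I_n$ for $t\in\{0,1\}^n$, starting from $s^\emptyset=\emptyset$. The position $s^t$ will extend $s^{t|(n-1)}$ by sets $X^t_m$, $m\in I_n$. All answers are chosen so that we stay in $P^\gamma$.

For $m=\min I_n$, let $X^t_m$ be a $\gamma$-answer to the challenge $t_n$ at $s^{t|(n-1)}$. For each later $m\in I_n$, pose at all $2^n$ current positions the same challenge
\[
\bigcup_{t'\in\{0,1\}^n}X^{t'}_{m-1}\in\I_n,
\]
and let $X^t_m$ be a $\gamma$-answer at the position indexed by $t$. Finally, put $v_t:=v_n(s^t)$.

Condition \ref{tree:i} holds because each $s^t$ is $\gamma$-correct. Condition \ref{tree:ii} holds because $\one_{X^t_m}(\gamma)=t_n$ for all $m\in I_n$. For $\xi<\gamma$, correctness gives $v_t(\xi)=v_{t'}(\xi)$. For $\xi>\gamma$ and $m-1,m\in I_n$, the relation $\xi\in X^{t'}_{m-1}$ implies $\xi\in X^t_m$. Hence $v_t(\xi)\geq v_{t'}(\xi)-2^{-n}$, and \ref{tree:iii} follows by symmetry.
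\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diamond}]
Let $\G$ be a point-countable family of Lipschitz functions on $\ell_\infty(\kappa)$. For each $z\in\ell_\infty(\kappa)$, enumerate $\{g\in\G\colon g(z)\neq0\}\cup\{0\}$ as $\{g_{z,i}\colon i\in\Nat\}$. Given $v_1,\ldots,v_n\in[0,1]^\kappa$, put $y_l:=\sum_{j\leq l}2^{-j}v_j$ and
\[
c(v_1,\ldots,v_n):=\big(g_{y_l,i}(y_n)\big)_{l\leq n,\ i\in\Nat}.
\]
The map $c$ has at most $2^\omega$ values. Let $\gamma$ and $(v_t)$ be given by Lemma~\ref{lem:tree}. For $\sigma\in\{0,1\}^\Nat$ put
\[
z_{\sigma|n}:=\sum_{j\leq n}2^{-j}v_{\sigma|j},\qquad z_\sigma:=\lim_nz_{\sigma|n}.
\]
The map $\sigma\mapsto z_\sigma$ is continuous. We write $\bar0$ and $\bar1$ for the constant infinite sequences and use juxtaposition for concatenation.

Let $t\in\{0,1\}^n$, $n\geq0$. By Lemma~\ref{lem:tree}\ref{tree:ii} we have $z_\sigma(\gamma)=\sum_j2^{-j}\sigma_j$, so $z_{t1\bar0}$ and $z_{t0\bar1}$ have the same $\gamma$-th coordinate. By Lemma~\ref{lem:tree}\ref{tree:iii},
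\[
\|z_{t1\bar0}-z_{t0\bar1}\|\leq\sum_{j>n}4^{-j}=\tfrac13\,4^{-n}.
\]
The series
\[
\mu:=\delta(z_{\bar1})-\delta(z_{\bar0})-\sum_{n=0}^\infty\ \sum_{t\in\{0,1\}^n}\big(\delta(z_{t1\bar0})-\delta(z_{t0\bar1})\big)
\]
therefore converges absolutely in $\F(\ell_\infty(\kappa))$. The value of $\mu$ at the $\gamma$-th coordinate functional is $1$, so $\mu\neq0$. Rearranging the partial sums gives
\[
\mu=\lim_{n\to\infty}\sum_{t\in\{0,1\}^n}\big(\delta(z_{t\bar1})-\delta(z_{t\bar0})\big).
\]
By compactness of $\{0,1\}^\Nat$, it follows that $\mu(f)=0$ whenever $f$ is Lipschitz and $\sigma\mapsto f(z_\sigma)$ is locally constant.

Let $g\in\G$ and suppose that $g(z_\sigma)\neq0$. Then $g(z_{\sigma|l})\neq0$ for some $l$, so $g=g_{z_{\sigma|l},i}$ for some $i$. If $\tau|l=\sigma|l$, then Lemma~\ref{lem:tree}\ref{tree:i} gives $g(z_{\tau|n})=g(z_{\sigma|n})$ for all $n\geq l$. Hence $g(z_\tau)=g(z_\sigma)$.

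For $\varepsilon>0$ put $g_\varepsilon:=(g-\varepsilon)^+-(-g-\varepsilon)^+$. The map $\sigma\mapsto g_\varepsilon(z_\sigma)$ is constant near each $\sigma$ with $g(z_\sigma)\neq0$, as we have just seen. By continuity, it vanishes near each $\sigma$ with $g(z_\sigma)=0$. So $\mu(g_\varepsilon)=0$. Letting $\varepsilon\to0$ in \eqref{eq:limit}, we obtain $\mu(g)=0$.

Thus $\G$ is not total. The second assertion follows from Proposition~\ref{prop:equiv}.
\end{proof}

\section{Enlarging the continuum}\label{sec:forcing}

Since $\diamondsuit_\kappa$ implies $2^\omega\leq\kappa$, the space in Theorem~\ref{thm:diamond} has density greater than continuum. To contradict Conjecture~\ref{conj} we must add reals without adding a countable total family. A finitely additive probability on a Boolean algebra is \emph{strictly positive} if it is positive on every nonzero element.

\begin{prop}\label{prop:transfer}
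Let $M$ be a metric space with no point-countable total family. Let $\mathbb B$ be a complete Boolean algebra carrying a strictly positive finitely additive probability. Then $\mathbb B$ forces that $(\Lip_0(M),w^*)$ is not separable.
\end{prop}

Here $M$ denotes the same set with the same distances in both models, whereas $\Lip_0(M)$ and $\F(M)$ are recomputed in the extension.

\begin{proof}
Let $\dot f_n$, $n\in\Nat$, be names for elements of $B_{\Lip_0(M)}$. It suffices to show that they are forced not to form a total family.

Let $K$ be the Stone space of $\mathbb B$. We use the standard representation of bounded Boolean-valued reals by continuous functions on $K$: a name $\dot r$ corresponds to the function
\[
U\mapsto\sup\{q\in\Rat\colon[\![q<\dot r]\!]\in U\}.
\]
This correspondence is linear, and the function has norm at most $\varepsilon$ if and only if $|\dot r|\leq\varepsilon$ is forced. Let $F_n(x)\in C(K)$ correspond to $\dot f_n(x)$. Then $F_n\colon M\to C(K)$ is a $1$-Lipschitz map in the ground model, and $F_n(0)=0$.

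The probability on $\mathbb B$ induces a Radon probability $\nu$ on $K$ with full support, so $C(K)$ injects into $L_2(\nu)$. Let $(e_i)$ be an orthonormal basis of $L_2(\nu)$. By Bessel's inequality, the Lipschitz functions $x\mapsto\langle F_n(x),e_i\rangle$ form a point-countable family. By assumption, they are all annihilated by some $\mu\neq0$ in $\F(M)$. Write
\begin{equation}\label{eq:series}
\mu=\sum_ka_k\big(\delta(x_k)-\delta(y_k)\big),\qquad\sum_k|a_k|\,d(x_k,y_k)<\infty.
\end{equation}
For each $n$, the series $\sum_ka_k(F_n(x_k)-F_n(y_k))$ converges in $C(K)$. Its sum is orthogonal to every $e_i$, hence is zero. So $\mathbb B$ forces
\[
\sum_ka_k\big(\dot f_n(x_k)-\dot f_n(y_k)\big)=0,\qquad n\in\Nat.
\]
In the extension, the series \eqref{eq:series} therefore defines an element of $\F(M)$ which annihilates every $f_n$. This element is nonzero, as witnessed by any Lipschitz function $h$ from the ground model with $\mu(h)\neq0$.
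\end{proof}

The forcing below is a metric version of the familiar poset which embeds a given Boolean algebra into $\mathcal P(\omega)/\mathrm{fin}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:b}]
We work over a model of GCH and $\diamondsuit_{\omega_1}$, for instance the constructible universe. Let $M$ be the space $\ell_\infty(\omega_1)$ of this model. Then $|M|=\omega_2$, and by Theorem~\ref{thm:diamond} there is no point-countable total family on $M$.

Let $\mathbb P$ consist of the triples $p=(A_p,n_p,x_p)$, where $A_p\subset M$ is finite, $n_p<\omega$ and $x_p\colon A_p\times n_p\to\Rat$. We declare $q\leq p$ if $A_q\supset A_p$, $n_q\geq n_p$, $x_q$ extends $x_p$, and
\[
|x_q(a,i)-x_q(b,i)|\leq d(a,b)\quad\text{for all }a,b\in A_p\text{ and }n_p\leq i<n_q.
\]
Let $\mathbb B$ be the Boolean completion of $\mathbb P$.

We first construct a strictly positive finitely additive probability on $\mathbb B$. Fix a probability on $\Rat$ giving positive mass to each point. For $n<\omega$, extend the corresponding product measure on $\Rat^{M\times n}$ to a finitely additive probability $\nu_n$ defined on all subsets. For $x\in\Rat^{M\times n}$, any finitely many conditions $p$ with $n_p=n$ and $x_p\subset x$ have a common extension, obtained by taking unions. So all these conditions lie in one ultrafilter $U_{n,x}$ on $\mathbb B$. The formula
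\[
b\mapsto\sum_{n<\omega}2^{-n-1}\,\nu_n\{x\colon b\in U_{n,x}\}
\]
defines a finitely additive probability on $\mathbb B$. It is strictly positive, because every nonzero $b$ lies above some $p\in\mathbb P$, and $\nu_{n_p}\{x\colon x_p\subset x\}>0$. In particular, $\mathbb P$ is ccc and preserves cardinals.

A generic filter yields a function $x\colon M\times\omega\to\Rat$. We claim that
\[
\limsup_{i\to\infty}|x(a,i)-x(b,i)|=d(a,b),\qquad a,b\in M.
\]
The inequality $\leq$ follows from the definition of the order. For the converse, let $a,b\in A_p$ and $\varepsilon>0$. A small perturbation of $r\,d(\cdot,b)$, with $r<1$ close to $1$, is a rational-valued $1$-Lipschitz function $f$ on $A_p$ with $f(a)-f(b)>d(a,b)-\varepsilon$. We may extend $p$ by any finite number of columns equal to $f$, so the claim follows by genericity.

Hence, in the extension,
\[
a\mapsto\big(x(a,i)-x(0,i)\big)_{i<\omega}+c_0
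\]
embeds $M$ isometrically into $\ell_\infty/c_0$. This shows that $2^\omega\geq\omega_2$. As $\mathbb P$ is ccc and has cardinality $\omega_2$, counting nice names gives $2^{\omega_1}\leq\omega_2$. Thus $\ell_\infty/c_0$ and $\ell_\infty(\omega_1)$, computed in the extension, both have density $\omega_2=2^\omega$, and both contain $M$ isometrically.

A countable total family on either of these spaces would restrict to a countable total family on $M$. By Proposition~\ref{prop:transfer}, there is none.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Two natural questions are not decided by our arguments.
\begin{itemize}
\item Is Conjecture~\ref{conj} equivalent to CH? We do not know whether it is consistent with $2^\omega>\omega_1$, for instance whether it follows from Martin's Maximum.
\item Does ZFC alone prove the existence of a Lipschitz-free space with no bounded linear injection into any $c_0(\Gamma)$? By Theorem~\ref{thm:diamond} and \cite{She10}, a model without such a space must satisfy $2^\lambda>\lambda^+$ for every uncountable $\lambda$. The singular cardinals hypothesis would fail there, so obtaining such a model would require large cardinals.
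\end{itemize}

We close with two further consequences of the proofs.

\begin{remark}
Proposition~\ref{prop:transfer} applies to measure algebras. So Conjecture~\ref{conj} fails after adding at least $\omega_2$ random reals to a model of GCH and $\diamondsuit_{\omega_1}$. In particular, its failure is compatible with an arbitrarily large continuum.
\end{remark}

\begin{remark}
By \cite[Section 3]{CCV}, every infinite metric space embeds isometrically into the completion of a discrete metric space of the same density. In the model of Theorem~\ref{thm:main}\ref{main:b}, the conjecture therefore fails even for a discrete space of cardinality $\omega_2$. Hence completeness cannot be dropped, in ZFC, either from Theorem~\ref{thm:positive}\ref{pos:b} or from the theorem of \cite{CCV} on locally separable spaces.
\end{remark}

\end{document}
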